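\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\veps}{\varepsilon}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\OPT}{OPT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The Traveling Salesman Problem in Doubling Metrics:\\
A Short Proof via Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartal, Gottlieb and Krauthgamer proved that the Traveling Salesman Problem (TSP)
has a polynomial-time approximation scheme in every metric of bounded doubling
dimension. We give a short, self-contained proof of their theorem. The algorithm is
deterministic, and the exponent of $n$ in its running time is an absolute constant.

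The algorithm contracts a light set of edges in the standard net-tree spanner, and
solves the contracted instance exactly. Its analysis rests on one telescoping sum.
It needs no recursion on dense regions, no patching of the optimal tour, and no
light spanner.
\end{abstract}

\section{Introduction}

In the metric \emph{Traveling Salesman Problem (TSP)} we are given a metric space
$(S,d)$ on $n$ points, and seek a shortest closed tour through all of them. Arora
\cite{A-98} and Mitchell \cite{M-99} found polynomial-time approximation schemes
(PTAS) for points in the Euclidean plane, and Arora's scheme works in every fixed
dimension. For a general metric, the role of dimension is played by the
\emph{doubling dimension} $\ddim(S)$ \cite{GKL-03}, the least $D$ such that $2^D$
balls of radius $R/2$ always suffice to cover a ball of radius $R$. Talwar
\cite{T-04} gave a quasi-polynomial scheme for bounded $D$. Bartal, Gottlieb and
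Krauthgamer \cite{BGK-16} then gave a randomized $(1+\veps)$-approximation with
running time
\begin{equation}\label{eq:bgk}
  n^{2^{O(D)}}\cdot 2^{(2^D/\veps)^{O(D)}\sqrt{\log n}} .
\end{equation}

The obstacle to a PTAS is that the instance has about $\log n$ distance scales, and
a direct analysis charges the optimal tour once for each of them. In \cite{BGK-16}
this is overcome by recursively splitting off dense regions. Each resulting sparse
instance is solved by a dynamic program that searches through many random
clusterings, and whose analysis reroutes and patches an optimal tour. A second
route goes through spanners of constant lightness, whose existence in doubling
metrics is itself a substantial theorem \cite{G-15,BLW-19}. This suggests the
following question.

\begin{question}
Can the PTAS be obtained from a single clustering of the whole instance, using
only nets and the packing property?
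\end{question}

\subsection{Results}

We show that it can.

\begin{theorem}\label{thm:main}
Let $S$ be an $n$-point metric of doubling dimension $D$, and let $0<\veps<1$.
A deterministic algorithm finds a tour of $S$ of length at most $1+\veps$ times
the optimum, in time
\[
  n^{O(1)}\cdot 2^{(2^D/\veps)^{O(D)}(\log\log 4n)^4}.
\]
\end{theorem}

Since $(\log\log 4n)^4=O(\sqrt{\log n})$, this is within the bound \eqref{eq:bgk}
for all values of the parameters. Since $Q\sqrt{\log n}\le Q^2+\log n$ for every
$Q$, it is also at most $2^{(2^D/\veps)^{O(D)}}n^{O(1)}$. Faster algorithms are
known (see Section~\ref{sec:related}); our contribution is the proof, which uses
no earlier result on TSP or on spanners as a black box.

\subsection{Techniques}

We work in the usual spanner defined by a hierarchy of nets, and cluster it by
cutting along one sphere around each net point at each scale. If some points near
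these spheres are contracted into their parents in the hierarchy, then every
cluster is left with few boundary vertices, and a standard dynamic program solves
the contracted instance (Section~\ref{sec:dp}). Undoing the contractions costs at
most twice the weight of the contracted edges. The task is therefore to decide
which points to contract.

Give a net point of scale $2^j$ the mass $2^j$, which is roughly the price of
contracting it. A sphere of random radius about $2^{j+g}$ passes near such a point
with probability $O(2^{-g}/\veps)$. If the ball holds only $O(2^g)$ points of this
scale, as it would on a line, then only $O(1/\veps)$ of them are expected to be
near the sphere, and we can keep them. Points in excess of this number are called
\emph{crowded}.

The key fact (Section~\ref{sec:crowded}) is that for a given $g$, the crowded
points \emph{of all scales together} have mass $O(g)$ times the optimum. To see
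this, cover the optimal tour by small sets, and consider the sum of their
diameters. A crowded ball allows us to lower this sum by merging many small sets
into a larger one, and these savings telescope over the scales. Contracting the
crowded points near the spheres thus has relative cost proportional to $g2^{-g}$.
The sum of this over all $g$ beyond a threshold is small, and the threshold does
not depend on $n$ (Section~\ref{sec:ptas}).

\subsection{Related work}\label{sec:related}

Chan and Jiang \cite{CJ-18} improved the dependence on the dimension in
\eqref{eq:bgk}. Chan, Jiang and Jiang \cite{CJJ-17} revisited the analysis of sparse
instances, where rerouting and patching depend on the same random choices. Both
papers retain the division into sparse and dense regions. Gottlieb \cite{G-15}
constructed light spanners for doubling metrics, and Borradaile, Le and
Wulff-Nilsen \cite{BLW-19} showed that the greedy spanner is light. As explained in
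\cite{G-15}, combining such a spanner with the first arXiv version of
\cite{BGK-16}, or with \cite{BG-13}, gives a near-linear time scheme. The fastest
scheme we know of is due to Banerjee, Bartal, Gottlieb and Hovav \cite{BBGH-24},
and takes time $2^{(D/\veps)^{O(D)}}n+\veps^{-O(D)}n\log n$; see \cite{FF-26} for
an overview.

Several of our ingredients are borrowed. The spanner is that of
\cite{GGN-06,CGMZ-05}, and the use of spanners for TSP goes back to Rao and Smith
\cite{RS-98}. The plan of contracting a light edge set and then solving exactly is
due to Klein \cite{K-08}; see also \cite{DHM-10}. The dynamic program is the
standard one for graphs of small width \cite{CS-03,K-08}. Choosing radii by
averaging, and treating regions differently according to whether they look
one-dimensional, are ideas from \cite{BGK-16}. Our potential function is the
one-dimensional Hausdorff premeasure of the tour. The closest earlier arguments
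that we know are those of \cite{BLW-19} and of Bartal and Gottlieb \cite{BG-21},
which use potentials based on sums of diameters to bound the weight of a spanner
and of a set of Steiner points, respectively. What is new here is to apply such a
potential to crowded net points only, and to observe that this suffices for TSP
even though the spanner is not light.

\subsection{Preliminaries}

Throughout, $D=\ddim(S)$, logarithms are in base $2$, and $B(c,R)$ is the closed
ball of radius $R$ around $c$. We assume that $\diam(S)>0$, so that $n\ge2$ and
$D\ge1$. The weight $w(T)$ of a multiset $T$ of edges is the sum of their lengths,
and $\OPT$ is the length of an optimal tour of $S$. Tours may repeat points, since
repetitions can be shortcut. For the same reason, every subset of $S$ has a tour of
length at most $\OPT$.

\paragraph{Packing.}
If $R\ge\alpha$, then a ball of radius $R$ contains at most $(4R/\alpha)^D$ points
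whose pairwise distances exceed $\alpha$. Indeed, applying the doubling property
$\lceil\log(2R/\alpha)\rceil$ times yields balls of radius at most $\alpha/2$, and
each of these holds at most one such point.

\paragraph{Nets.}
Let $L=\lceil\log(n/\veps)\rceil\ge2$, and scale the metric so that
$\diam(S)=2^L$. Greedily choose $H_L\subseteq H_{L-1}\subseteq\dots\subseteq H_0$,
where $H_i$ is a maximal subset of $S$ with pairwise distances greater than $2^i$.
Thus every point is within distance $2^i$ of $H_i$, and $H_L$ consists of a single
point $o$. Put $V=H_0$, and note that $|V|\ge2$. A tour of $V$ extends to a tour of
$S$ by round trips of total length at most
\begin{equation}\label{eq:rest}
  2n\le 2\veps\diam(S)\le\veps\OPT .
\end{equation}

\paragraph{Levels, masses and parents.}
The \emph{level} $\ell(x)$ of $x\in V$ is the largest $i$ with $x\in H_i$, and its
\emph{mass} is $\mu(x)=2^{\ell(x)}$. The mass of a set is the sum of the masses of
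its points. Let $V_j$ be the set of points of level exactly $j$. For $j<L$, the
points of $V_j\cup\{o\}$ are more than $2^j$ apart, and they have a tour of length
at most $\OPT$. Hence
\begin{equation}\label{eq:level}
  \mu(V_j)\le\OPT .
\end{equation}
The \emph{parent} $p(x)$ of $x\in V\setminus\{o\}$ is a nearest point of
$H_{\ell(x)+1}$, so that
\begin{equation}\label{eq:parent}
  d(x,p(x))\le 2\mu(x)\le\mu(p(x)).
\end{equation}
The \emph{parent edges} $\{x,p(x)\}$ form a tree on $V$. To \emph{climb} is to move
repeatedly from a point to its parent. By \eqref{eq:parent}, a climb that departs
only from points of level less than $i$ has length less than $2^{i+1}$.

\paragraph{The spanner.}
Let $\lambda=20/\veps$. The graph $G=(V,E)$ joins distinct points $x,y$ by an edge
of length $d(x,y)$ whenever
\[
  d(x,y)\le\lambda\min\{\mu(x),\mu(y)\}.
\]
In particular, $G$ contains all parent edges.

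\begin{lemma}\label{lem:spanner}
Any two points $x,y\in V$ are joined in $G$ by a path of length at most
$(1+\veps)d(x,y)$.
\end{lemma}

\begin{proof}
Let $x_i$ and $y_i$ be the first points of $H_i$ on the climbs from $x$ and $y$.
Take the least $i$ with $d(x_i,y_i)\le\lambda2^i$; it exists because $x_L=y_L$.
Then $x_i$ and $y_i$ are equal or adjacent, and if $i=0$ we are done. Otherwise,
the two climbs and this edge have total length at most
$4\cdot2^i+d(x_i,y_i)\le d(x,y)+8\cdot2^i$. By the minimality of $i$, we have
$d(x,y)>\lambda2^{i-1}-2\cdot2^i\ge8\cdot2^i/\veps$.
\end{proof}

\subsection{Crowded points along the optimal tour}\label{sec:crowded}

Let $k=\lceil2\log L\rceil$. For each integer $g\ge1$ we define a set $X_g$ of
\emph{$g$-crowded} points. If $g>k$, we simply let $X_g=V\setminus\{o\}$. If
$g\le k$, we start with $X_g=\emptyset$ and do the following for each level $j<L$.
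While some ball of radius $3\cdot2^{j+g}$ contains at least $64\cdot2^g$ points of
$V_j\setminus X_g$, we add exactly $64\cdot2^g$ of them to $X_g$, and call these
points a \emph{group}. When this ends,
\begin{equation}\label{eq:sparse}
  \bigl|B(c,3\cdot2^{j+g})\cap V_j\setminus X_g\bigr|<64\cdot2^g
  \qquad\text{for all $c\in S$ and $j<L$.}
\end{equation}
The next lemma is the heart of the proof. Its bound does not depend on the number
of levels.

\begin{lemma}\label{lem:crowded}
For every $g\ge1$ we have $\mu(X_g)\le40\cdot2^{g/2}\OPT$.
\end{lemma}

\begin{proof}
If $g>k$, then \eqref{eq:level} gives $\mu(X_g)\le L\cdot\OPT\le2^{g/2}\OPT$.
So assume that $g\le k$.

Place $S$ isometrically in $\ell_\infty^n$ by the map $x\mapsto(d(x,y))_{y\in S}$.
Joining consecutive points of an optimal tour by segments gives a curve $\Gamma$ of
length $\OPT$. For an integer $i$, let $\Phi(i)$ be the infimum of
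$\sum_{U\in\UU}\diam(U)$ over all finite covers $\UU$ of $\Gamma$ by sets of
diameter at most $2^i$. Cutting $\Gamma$ into short arcs shows that
$0\le\Phi(i)\le\OPT$. We claim that for every level $j<L$,
\begin{equation}\label{eq:drop}
  \Phi(j+g+3)\le\Phi(j-2)-\tfrac18\,\mu(X_g\cap V_j).
\end{equation}

Let $t=2^{j-2}$, and let $\UU$ be a finite cover of $\Gamma$ by sets of diameter at
most $t$. For $x\in V_j$, let $\UU_x$ consist of the sets in $\UU$ that contain a
point within distance $t$ of $x$. These families are disjoint, because the points
of $V_j$ are more than $4t$ apart. Moreover, the diameters in $\UU_x$ sum to at
least $t$. Indeed, $\Gamma$ is connected and contains both $x$ and $o$, so the
distance from $x$ takes every value in $[0,t]$ on $\Gamma$. All these values are
taken on sets of $\UU_x$, and the values taken on a single set $U$ lie in an
interval of length $\diam(U)$.

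Now, for each group $A\subseteq V_j$, replace all the sets in the families $\UU_x$,
$x\in A$, by their union. The removed sets have total diameter at least
$|A|t=16\cdot2^{j+g}$. Their union has diameter at most
$6\cdot2^{j+g}+4t\le8\cdot2^{j+g}$. So the sum of diameters falls by at least
$8\cdot2^{j+g}=\mu(A)/8$. Different groups use disjoint parts of $\UU$, and all
sets of the new cover have diameter at most $2^{j+g+3}$. Taking the infimum over
$\UU$ proves \eqref{eq:drop}.

Finally, sum \eqref{eq:drop} over $j$. The sum telescopes and leaves at most $g+5$
positive terms:
\[
  \mu(X_g)\le8\sum_{j=0}^{L-1}\bigl(\Phi(j-2)-\Phi(j+g+3)\bigr)
  \le8(g+5)\OPT\le40\cdot2^{g/2}\OPT. \qedhere
\]
\end{proof}

\section{TSP via contraction and hierarchical clustering}\label{sec:dp}

This section describes the standard dynamic program, in the form that we need.

\paragraph{Clusters, blocks and portals.}
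A \emph{hierarchical clustering} is a rooted binary tree of nonempty subsets of
$V$, called \emph{clusters}. Its root is $V$, its leaves are singletons, and every
other cluster is, like the root, the disjoint union of its two children. Given a
forest $F\subseteq E$, we call the connected components of $(V,F)$ \emph{blocks}.
A block is a \emph{portal} of a cluster $C$ if it contains a point of $C$ that has
a neighbor in $G$ outside $C$.

\begin{lemma}\label{lem:dp}
Suppose we are given a forest $F\subseteq E$ and a hierarchical clustering in which
every cluster has at most $m$ portals. Then a tour of $V$ of length at most
$(1+\veps)\OPT+2w(F)$ can be found in time $2^{O(m^2)}n^{O(1)}$.
\end{lemma}

\begin{proof}
View a multiset $T$ of edges of $G$ as a multigraph on the blocks, where an edge
inside a block is a loop. Call $T$ \emph{feasible} if this multigraph is connected
and all its degrees are even. By Lemma~\ref{lem:spanner}, an optimal tour of $V$
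yields a feasible $T$ with $w(T)\le(1+\veps)\OPT$.

Conversely, let $T$ be feasible. Each block contains an even number of points of
odd degree in $T$. Pair these up by paths in $F$, and let $J\subseteq F$ be the set
of edges used by an odd number of the paths. Adding to $T$ one copy of $J$ and two
copies of $F\setminus J$ gives a connected multigraph on $V$ with even degrees. Its
Euler tour has length at most $w(T)+2w(F)$. It therefore suffices to find a
lightest feasible multiset.

Call a block \emph{inner} for $C$ if it meets $C$ and is not a portal of $C$. As
blocks are connected in $G$, an inner block lies inside $C$, and so do all edges of
$G$ that touch it. For $C\ne V$, a \emph{solution} for $C$ is a multiset of edges
inside $C$ in which every inner block has even degree and is connected to a portal.
A solution for $V$ is a feasible multiset. The \emph{configuration} of a solution
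records the parity of the degree of each portal, and which portals are connected to
each other. A cluster has at most $(2m)^m$ configurations, and we compute bottom-up
a lightest solution for each attainable one. For a singleton, the only solution is
the empty one.

Let $C$ have children $C_1,C_2$. A solution $T$ for $C$ splits into parts $T_1,T_2$
inside $C_1,C_2$, and a part $T'$ between them. Then $T_1$ is a solution for $C_1$.
Indeed, an inner block of $C_1$ is inner for $C$, and is touched only by $T_1$. It
is joined in $T$ to some block that is not inner for $C_1$, namely a portal of $C$
or, if $C=V$, a block meeting $C_2$. The joining path stays in $T_1$ until it
reaches a portal of $C_1$. Likewise, $T_2$ is a solution for $C_2$.

Every edge between $C_1$ and $C_2$ joins a portal of $C_1$ to a portal of $C_2$.
Also, every portal of $C$, and every block that meets both children, is a portal of
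a child. Suppose then that we combine any solutions $T_1,T_2$ with any multiset $T'$
of edges between the children. Whether the result is a solution for $C$, and its
configuration, depend only on the configurations of $T_1,T_2$ and on the number of
edges of $T'$ for each pair of portals. This number can be taken to be at most $2$,
since deleting two out of three parallel edges preserves parity and connectivity.
For each pair we may use copies of the lightest available edge. So it suffices to
try $(2m)^{2m}3^{m^2}$ combinations at each of the fewer than $n$ clusters that are
not leaves.
\end{proof}

\section{Obtaining the approximation scheme}\label{sec:ptas}

It remains to supply the forest and the clustering.

\begin{lemma}\label{lem:structure}
In time $(n/\veps)^{O(1)}$ one can compute a forest $F\subseteq E$ and a
hierarchical clustering such that
\begin{enumerate}
\item[(a)] $w(F)\le\veps\OPT$; and
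\item[(b)] every cluster has at most $(2^D/\veps)^{O(D)}k^2$ portals.
\end{enumerate}
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:dp} to the output of Lemma~\ref{lem:structure}, and add the
points of $S\setminus V$ using \eqref{eq:rest}. The resulting tour has length at
most $(1+4\veps)\OPT$, and it is found in time
$(n/\veps)^{O(1)}\cdot2^{(2^D/\veps)^{O(D)}k^4}$. Since
$k=O(\log\log4n+\log(2/\veps))$, the theorem follows upon replacing $\veps$ by
$\veps/4$.
\end{proof}

For the proof of Lemma~\ref{lem:structure}, let $a$ be the least integer with
$2^{a/2}\ge2000\cdot12^D\lambda/\veps$. Thus $2^a=(2^D/\veps)^{O(1)}$, and also
$2^a\ge\lambda>4$.%
\footnote{The algorithm need not know $D$. It can use the least $a\ge\log\lambda$
for which the forest constructed below has $w(F)\le\veps\,w(\MST(S))$, where
$\MST(S)$ is a minimum spanning tree. As $w(\MST(S))\le\OPT\le2w(\MST(S))$, the
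bound \eqref{eq:weight} shows that this increases $a$ by at most $2$.}

\subsection{Choosing the balls and the forest}

For each $0\le i\le L$ and each $c\in H_i$, we will choose an integer radius
$h\in[2^i,2^{i+1})$, and call $B(c,h)$ a \emph{cutting ball of level $i$}. Its
\emph{rim} is the set of points $x\in V$ with $\ell(x)\le i-a$ and
\begin{equation}\label{eq:near}
  |d(c,x)-h|\le\lambda\mu(x).
\end{equation}
Since $\lambda\le2^a$, the rim lies in $B(c,3\cdot2^i)$. A rim point of level $i-g$
is \emph{crowded} (for this ball) if it belongs to $X_g$, and is \emph{free}
otherwise. Note that a free point has $g\le k$.

Consider first a uniformly random choice among the $2^i$ possible radii. A given
point of level $i-g$ lies on the rim with probability at most
$(2\lambda2^{i-g}+1)/2^i\le3\lambda2^{-g}$. By \eqref{eq:sparse}, the expected
number of free rim points is at most
\[
  \sum_{a\le g\le k}64\cdot2^g\cdot3\lambda2^{-g}\le192\lambda k .
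\]
Hence at least half of the radii give at most $384\lambda k$ free rim points.
\emph{Among these radii, we choose one that minimizes the mass of the crowded rim
points.} As $2^i=O(n/\veps)$, it can be found by trying all radii. The minimum is
at most twice the average over all radii, so it is at most
\begin{equation}\label{eq:ball}
  6\lambda\sum_{g\ge a}2^{-g}\,
  \mu\bigl(X_g\cap V_{i-g}\cap B(c,3\cdot2^i)\bigr).
\end{equation}
Let $F$ consist of the parent edges $\{x,p(x)\}$ of all points $x$ that are crowded
rim points of some cutting ball. This is a forest in $G$.

\begin{proof}[Proof of Lemma~\ref{lem:structure}(a)]
The parent edge of $x$ has length at most $2\mu(x)$. By packing, a point lies in
$B(c,3\cdot2^i)$ for at most $12^D$ centers $c\in H_i$. Summing \eqref{eq:ball}
over all $i$ and $c$, and then applying Lemma~\ref{lem:crowded}, we get
\begin{equation}\label{eq:weight}
\begin{aligned}
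  w(F)&\le12\lambda\cdot12^D\sum_{g\ge a}2^{-g}\mu(X_g)
      \le480\lambda\cdot12^D\sum_{g\ge a}2^{-g/2}\OPT\\
      &\le2000\lambda\cdot12^D\,2^{-a/2}\OPT .
\end{aligned}
\end{equation}
This is at most $\veps\OPT$ by the choice of $a$.
\end{proof}

\subsection{Counting portals}

Start with the single cluster $V$, and process the cutting balls one at a time, in
order of nonincreasing level. Each ball splits every current cluster into the part
inside the ball and the part outside it, provided both are nonempty. Thus two
points share a current cluster exactly when no ball processed so far contains just
one of them. A cutting ball of level $0$ has radius $1$, so it contains no point of
$V$ besides its center. Therefore the process ends with singletons, and defines a
hierarchical clustering.

\begin{proof}[Proof of Lemma~\ref{lem:structure}(b)]
The cluster $V$ has no portals. Any other cluster $C$ was created by a ball of some
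level $i<L$. The cutting balls of level $i+1$ cover $V$ and were processed earlier,
so one of them contains $C$. If $u$ is its center, then $C\subseteq B(u,4\cdot2^i)$.
We show that every portal of $C$ contains a point from a short list.

A portal contains a point $x\in C$ with a neighbor $y\notin C$. Some cutting ball
$B(c,h)$, of a level $i'\ge i$, contains exactly one of $x$ and $y$. Hence
$|d(c,x)-h|\le d(x,y)\le\lambda\mu(x)$, that is, $x$ satisfies \eqref{eq:near} for
this ball. The inequality passes from a point to its parent, because
\eqref{eq:parent} gives
\[
  |d(c,p(x))-h|\le\lambda\mu(x)+2\mu(x)\le\lambda\mu(p(x)).
\]
Climb from $x$ for as long as the current point has level at most $i-a$ and is a
crowded rim point of $B(c,h)$. Let $z$ be the point where the climb stops. All the
edges used belong to $F$, so $z$ lies in the same portal as $x$. The climb has
length less than $2^{i-a+2}\le2^i$, so $z\in B(u,5\cdot2^i)$. There are two cases.

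\smallskip\noindent
\emph{Case 1: $\ell(z)>i-a$.}
Points of such levels are more than $2^{i-a}$ apart. By packing, at most
$(20\cdot2^a)^D$ of them lie in $B(u,5\cdot2^i)$.

\smallskip\noindent
\emph{Case 2: $\ell(z)\le i-a$.}
As $z$ satisfies \eqref{eq:near} and $\ell(z)\le i'-a$, it is on the rim of
$B(c,h)$. Since the climb stopped, $z$ is free. Hence $i'\le\ell(z)+k<i+k$, which
leaves at most $k$ values for $i'$. Furthermore,
$d(u,c)\le5\cdot2^i+3\cdot2^{i'}\le8\cdot2^{i'}$, so by packing there are at most
$32^D$ possible centers $c\in H_{i'}$ for each $i'$. Each of these balls has at
most $384\lambda k$ free rim points.

\smallskip
Distinct portals are disjoint, so their number is at most
\[
  (20\cdot2^a)^D+384\cdot32^D\lambda k^2\le(2^D/\veps)^{O(D)}k^2 .
\]
The nets, the sets $X_g$, the radii and the clusters are all computed in time
$(n/\veps)^{O(1)}$. This completes the proof of Lemma~\ref{lem:structure}.
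\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{A-98}
{\sc S.~Arora}, {\em Polynomial time approximation schemes for Euclidean traveling
salesman and other geometric problems}, J. ACM, 45 (1998), pp.~753--782.

\bibitem{BBGH-24}
{\sc S.~Banerjee, Y.~Bartal, L.-A. Gottlieb, and A.~Hovav}, {\em Novel properties
of hierarchical probabilistic partitions and their algorithmic applications}, in
Proc. FOCS, 2024.

\bibitem{BG-13}
{\sc Y.~Bartal and L.-A. Gottlieb}, {\em A linear time approximation scheme for
Euclidean TSP}, in Proc. FOCS, 2013.

\bibitem{BG-21}
{\sc Y.~Bartal and L.-A. Gottlieb}, {\em Near-linear time approximation schemes for
Steiner tree and forest in low-dimensional spaces}, in Proc. STOC, 2021.
arXiv:1904.03611.

\bibitem{BGK-16}
{\sc Y.~Bartal, L.-A. Gottlieb, and R.~Krauthgamer}, {\em The traveling salesman
problem: Low-dimensionality implies a polynomial time approximation scheme}, SIAM
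J. Comput., 45 (2016), pp.~1563--1581. arXiv:1112.0699.

\bibitem{BLW-19}
{\sc G.~Borradaile, H.~Le, and C.~Wulff-Nilsen}, {\em Greedy spanners are optimal
in doubling metrics}, in Proc. SODA, 2019. arXiv:1712.05007.

\bibitem{CGMZ-05}
{\sc T-H.~H. Chan, A.~Gupta, B.~M. Maggs, and S.~Zhou}, {\em On hierarchical
routing in doubling metrics}, in Proc. SODA, 2005.

\bibitem{CJJ-17}
{\sc T-H.~H. Chan, H.~Jiang, and S.~H.-C. Jiang}, {\em A unified PTAS for prize
collecting TSP and Steiner tree problem in doubling metrics}, arXiv:1710.07774,
2017.

\bibitem{CJ-18}
{\sc T-H.~H. Chan and S.~H.-C. Jiang}, {\em Reducing curse of dimensionality:
Improved PTAS for TSP (with neighborhoods) in doubling metrics}, ACM Trans.
Algorithms, 14 (2018).

\bibitem{CS-03}
{\sc W.~Cook and P.~Seymour}, {\em Tour merging via branch-decomposition}, INFORMS
J. Comput., 15 (2003), pp.~233--248.

\bibitem{DHM-10}
{\sc E.~D. Demaine, M.~Hajiaghayi, and B.~Mohar}, {\em Approximation algorithms via
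contraction decomposition}, Combinatorica, 30 (2010), pp.~533--552.

\bibitem{FF-26}
{\sc A.~E. Feldmann and A.~Filtser}, {\em Highway dimension: A metric view},
TheoretiCS, 2026, Article~16. arXiv:2412.20490.

\bibitem{GGN-06}
{\sc J.~Gao, L.~J. Guibas, and A.~Nguyen}, {\em Deformable spanners and
applications}, Comput. Geom., 35 (2006), pp.~2--19.

\bibitem{G-15}
{\sc L.-A. Gottlieb}, {\em A light metric spanner}, in Proc. FOCS, 2015.
arXiv:1505.03681.

\bibitem{GKL-03}
{\sc A.~Gupta, R.~Krauthgamer, and J.~R. Lee}, {\em Bounded geometries, fractals,
and low-distortion embeddings}, in Proc. FOCS, 2003, pp.~534--543.

\bibitem{K-08}
{\sc P.~N. Klein}, {\em A linear-time approximation scheme for TSP in undirected
planar graphs with edge-weights}, SIAM J. Comput., 37 (2008), pp.~1926--1952.

\bibitem{M-99}
{\sc J.~S.~B. Mitchell}, {\em Guillotine subdivisions approximate polygonal
subdivisions: A simple polynomial-time approximation scheme for geometric TSP,
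$k$-MST, and related problems}, SIAM J. Comput., 28 (1999), pp.~1298--1309.

\bibitem{RS-98}
{\sc S.~B. Rao and W.~D. Smith}, {\em Approximating geometrical graphs via
``spanners'' and ``banyans''}, in Proc. STOC, 1998, pp.~540--550.

\bibitem{T-04}
{\sc K.~Talwar}, {\em Bypassing the embedding: Algorithms for low dimensional
metrics}, in Proc. STOC, 2004, pp.~281--290.

\end{thebibliography}
}

\end{document}
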